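\documentclass[twocolumn,journal]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\br}{\boldsymbol{r}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Syn}{Syn}

\begin{document}

\title{A short proof for permutation and multi-permutation codes correcting a burst of stable deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Zhang, and Ge proved that, for fixed $s$, a permutation of length $n$ can be protected against a burst of $s$ stable deletions with $\log n+2\log\log n+O(1)$ bits of redundancy. The $\log\log n$ term was later removed by means of general $q$ary burst-correcting codes. In this paper we derive the stronger bound $\log n+O(1)$ from two short lemmas, without using any earlier code. We record the local order patterns of a permutation in one non-decreasing integer sequence, and take checksums of its last entry, its sum, and its histogram. The proof applies unchanged to every length and to multi-permutations with arbitrary multiplicities. One further lemma gives redundancy $\log n+O(1)$ for bursts of length at most $s$.
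\end{abstract}

\section{Introduction}

In the rank modulation scheme for flash memories \cite{Jiang}, a group of cells stores a permutation, namely the order of its charge levels. Unreadable cells lead to the deletion models of Gabrys et al. \cite{Gabrys}. A deletion is called \emph{stable} when the surviving symbols keep their values. Since neighboring cells tend to fail together, one is led to the case where the lost symbols are consecutive.

Levenshtein \cite{Lev92} showed that one stable deletion can be corrected with $\log n$ bits of redundancy. For a burst of fixed length $s$, Chee et al. \cite{Chee} proved a lower bound of $\log n-O(1)$ and achieved $2\log n+O(1)$. The main theorem of Sun, Zhang, and Ge \cite[Theorem IV.11]{SZG} provides codes with redundancy
\begin{equation}\label{eq:SZG}
\log n+2\log\log n+O(1).
\end{equation}
They also obtained $\log n+(3s-2)\log\log n+O(1)$ for bursts of length at most $s$, and extended both bounds to multi-permutations with bounded multiplicities. Wang et al. \cite{Wang} independently reached $\log n+O(\log\log n)$ for permutations. Later, Sun, Lu, Zhang, and Ge \cite{SLZG} improved the two bounds for permutations to $\log n+O(1)$ and $\log n+s\log\log n+O(1)$.

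Our purpose is to give a simpler proof of (\ref{eq:SZG}), in the optimal form $\log n+O(1)$ of \cite{SLZG} and with a new explicit code. The idea is as follows. Two confusable permutations differ by a shift of one segment. A shift moves all entries of a non-decreasing sequence in the same direction, so the sum of the sequence can be preserved only if the segment is almost flat. An almost flat segment may be long, but it occupies a bounded range of \emph{values}. A histogram of the values modulo a constant then detects any change. In particular, the burst never has to be located.

Section \ref{Sec:pre} fixes the notation and reviews the earlier proofs. Section \ref{Sec:tools} contains the two lemmas, and the main theorem is deduced from them in Section \ref{Sec:fixed}. Section \ref{Sec:variable}, which is not needed for the main theorem, treats bursts of variable length. Section \ref{Sec:concl} closes with two questions.

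\section{Preliminaries}\label{Sec:pre}

We write $[i,j]=\{k\in\mathbb{Z}:i\le k\le j\}$, $[n]=[1,n]$, and $\Sigma_q=[0,q-1]$. Logarithms are binary. As in \cite{SZG}, the burst length $s$ is fixed and $O(1)$ may depend on it.

The \emph{pattern} of an integer vector is obtained by replacing each entry with the number of entries smaller than it. For instance, $(7,2,7,5)$ has pattern $(2,0,2,1)$. The pattern determines the outcome ($<$, $=$, or $>$) of every comparison between two entries.

\subsection{Permutation and multi-permutation codes}

Let $\br=(r_1,\ldots,r_w)$ be a vector of positive integers with sum $n$. The set $S_n^{\br}$ of \emph{multi-permutations} consists of the vectors of length $n$ in which each $i\in[w]$ occurs $r_i$ times. Taking $\br=(1,\ldots,1)$ gives the set $S_n$ of permutations. For $\bs\in S_n^{\br}$ we put $\sigma_j=0$ when $j\notin[n]$.

\begin{definition}
A \emph{burst stable deletion} of length $d$ turns $\bs$ into $(\sigma_1,\ldots,\sigma_a,\sigma_{a+d+1},\ldots,\sigma_n)$ for some $a\in[0,n-d]$. Two elements of $S_n^{\br}$ are \emph{$d$-confusable} if such bursts can turn them into the same vector. A set $\mathcal{C}\subseteq S_n^{\br}$ is an \emph{$s$-BSD code} if no two distinct codewords are $s$-confusable, and an \emph{$^{\le}s$-BSD code} if it is a $d$-BSD code for every $d\in[s]$. Its \emph{redundancy} is $\log|S_n^{\br}|-\log|\mathcal{C}|$.
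\end{definition}

\begin{observation}\label{obs}
Let $\bs$ and $\bp$ be $d$-confusable, with bursts in $[a+1,a+d]$ and $[b+1,b+d]$, respectively. We always name them so that $a\le b$. Put $I=[a+1,b+d]$. Then
\begin{equation}\label{eq:shift}
\pi_j=\begin{cases}
\sigma_j, & \text{if } j\notin I;\\
\sigma_{j+d}, & \text{if } j\in[a+1,b].
\end{cases}
\end{equation}
\end{observation}

\subsection{Previous results}

No result in this subsection is used in our proofs. We list them to identify the ideas that we borrow and the steps that we avoid.

\begin{itemize}
\item \emph{The original proof.} In \cite{SZG} a permutation is written as an array with $s$ rows. A probabilistic estimate limits the monotone runs of the first row to length $O(\log n)$, and a Varshamov--Tenengol'ts (VT) decoder finds the affected run. Rank sums over two staggered partitions into blocks identify the symbol missing from that row. Two more sums then restore the damaged columns.

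\item \emph{The optimal bound.} Wang et al. \cite{Wang} reduced the problem for permutations to protecting the patterns of overlapping windows, which they call the overlapping ranking sequence. We use this reduction too. Lemma \ref{lem:local} is a version of it that allows repeated symbols. In \cite{SLZG} the bound $\log n+O(1)$ is obtained from codes correcting the replacement of a substring by a shorter one. These are built first for binary sequences, by adding three kinds of sum constraints to a single-deletion code, and are then extended to larger alphabets. Our main simplification is that Lemma \ref{lem:syn} replaces this entire development.

\item \emph{Differential sequences.} The non-decreasing sequence in Definition \ref{def:lift} is called the accumulative differential sequence by Sun and Ge \cite{SunGe}. Its sum is essentially the differential VT syndrome of Nguyen, Cai, and Siegel \cite{NCS}, whose binary case goes back to Levenshtein \cite{Lev67}. Ye, Sun, and Ge \cite{YSG} used this syndrome to estimate the position of a burst. Parity checks along residue classes are a standard tool against errors in a short interval of positions. We apply them to the values of the sequence.

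\item \emph{Variable length bursts.} Over a fixed alphabet, Ye and Ge \cite{YeGe} recently achieved redundancy $\log n+O(1)$ for every bounded substring replacement that changes the length. Theorem \ref{thm:variable} is the counterpart for bursts in multi-permutations. It uses well separated markers, as do Lenz and Polyanskii \cite{Lenz}. Our rule for choosing them is a form of Krieger's marker lemma \cite{Krieger}; see also \cite{KK}.
\end{itemize}

\section{Distinguish two confusable codewords}\label{Sec:tools}

The argument has two steps. First, two confusable multi-permutations are distinguished by a comparison of nearby entries. These comparisons can be stored in a word over an alphabet of constant size. Second, two words that differ by a shift of a segment are distinguished by three checksums.

\subsection{Step 1: Reduce to comparisons of nearby entries}

\begin{lemma}\label{lem:local}
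Let $\bs,\bp\in S_n^{\br}$ be $d$-confusable. If $\sgn(\sigma_i-\sigma_j)=\sgn(\pi_i-\pi_j)$ for all $i,j\in[n]$ with $|i-j|\le d$, then $\bs=\bp$.
\end{lemma}

\begin{IEEEproof}
Call the common sign $\varepsilon(i,j)$. By (\ref{eq:shift}), $\varepsilon(i,j)=\varepsilon(i+d,j+d)$ whenever all four indices lie in $I$. Also, for $j,j+d\in I$ we have $\pi_j=\sigma_{j+d}$, so
\[
\sigma_j=\pi_j\iff\varepsilon(j,j+d)=0\iff\sigma_{j+d}=\pi_{j+d}.
\]
Thus $J=\{j:\sigma_j\ne\pi_j\}$ is a union of residue classes of $I$ modulo $d$.

Suppose $J\neq\varnothing$. The vectors $\bs$ and $\bp$ carry the same multiset on $J$. Let $z$ be its maximum, and choose $i,j\in J$ with $\sigma_i=\pi_j=z$ and $|i-j|$ minimal. Note that $i\ne j$. Let $e\equiv j-i\pmod d$ have the sign of $j-i$, with $1\le|e|\le d$. The indices $i+e\equiv j$ and $j-e\equiv i$ lie weakly between $i$ and $j$, so they belong to $J$. By minimality, $\sigma_{i+e}<z$ and $\pi_{j-e}<z$. Hence $\varepsilon(i,i+e)=1$ and $\varepsilon(j-e,j)=-1$. But these two pairs are translates within $I$ by a multiple of $d$, a contradiction.
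\end{IEEEproof}

\subsection{Step 2: Detect the shift of a segment}

Let $q\ge2$ and $\rho\ge2$ be integers, and put
\[
K=(\rho+3)q,\qquad L=\rho Kq.
\]
The main theorem needs only the case $d=1$, $\rho=5$ of this step.

\begin{definition}\label{def:lift}
The \emph{lift} $(g_1,\ldots,g_N)$ of $\bx\in\Sigma_q^N$ is the integer sequence determined by $g_0=0$ and
\[
g_k\equiv x_k\pmod q,\qquad 0\le g_k-g_{k-1}<q.
\]
The \emph{syndrome} $\Syn_\rho(\bx)$ consists of
\begin{enumerate}
\item the last entry $g_N$, modulo $K$;
\item the sum $g_1+\cdots+g_N$, modulo $KN$;
\item the counts $|\{k\in[N]:g_k\equiv v\pmod L\}|$ for $v\in\Sigma_L$, each modulo $L$.
\end{enumerate}
It takes at most $K^2L^LN$ values.
\end{definition}

\begin{definition}\label{def:shift}
A word $\bx'\in\Sigma_q^N$ is a \emph{$(d,\rho)$-shift} of $\bx$, where $d\ge1$, if $[N]$ splits from left to right into possibly empty intervals $A,E_1,B,E_2,C$ such that
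\begin{itemize}
\item $E=E_1\cup E_2$ has at most $\rho$ elements;
\item $x'_k=x_k$ for $k\in A\cup C$;
\item $k+d\le N$, $x'_k=x_{k+d}$, and $g_{k+d}-g_k<q$ for $k\in B$.
\end{itemize}
The last inequality holds automatically when $d=1$.
\end{definition}

\begin{lemma}\label{lem:syn}
If $\bx'$ is a $(d,\rho)$-shift of $\bx$ and $\Syn_\rho(\bx')=\Syn_\rho(\bx)$, then $\bx'=\bx$.
\end{lemma}

\begin{IEEEproof}
Let $g,g'$ be the lifts and $\Delta_k=g'_k-g_k$. An increment of a lift depends only on the two letters involved. So $\Delta_k$ is zero on $\{0\}\cup A$ and constant on $C$, while on $B$ the difference $g'_k-g_{k+d}$ is a constant multiple $hq$ of $q$. Therefore
\begin{equation}\label{eq:drift}
\Delta_k=hq+(g_{k+d}-g_k)\quad\text{for }k\in B,
\end{equation}
where the term in parentheses lies in $[0,q-1]$. Thus $\lfloor\Delta_k/q\rfloor$ is constant on each of $\{0\}\cup A$, $B$, and $C$, and changes at most $\rho+2$ times. Each change is by $1$, because $|\Delta_k-\Delta_{k-1}|<q$. Hence $|\Delta_k|<K$ for all $k$.

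The first checksum now gives $\Delta_N=0$, so $\Delta_k=0$ on $C$. The second gives $\sum_k\Delta_k=0$. By (\ref{eq:drift}), the $\Delta_k$ with $k\in B$ are all non-negative or all negative, and so
\[
\sum_{k\in B}|\Delta_k|=\Big|\sum_{k\in E}\Delta_k\Big|\le\rho(K-1).
\]
Consequently the set $D=E\cup\{k\in B:\Delta_k\ne0\}$, outside which $g$ and $g'$ agree, has at most $\rho K<L$ elements.

For $k\in B\setminus D$, (\ref{eq:drift}) forces $g_{k+d}=g_k$ and hence $g_{k+1}=g_k$. So $g$ rises by at most $\rho K(q-1)$ across the interval $E_1\cup B\cup E_2$. Any two of the numbers $g_k,g'_k$ with $k\in D$ therefore differ by less than $\rho K(q-1)+2K\le L$, and are equal if they are congruent modulo $L$. Since $|D|<L$, the third checksum shows that $(g_k)_{k\in D}$ and $(g'_k)_{k\in D}$ contain each value equally often. Both are non-decreasing, so they coincide. Thus $g=g'$, and reducing modulo $q$ gives $\bx=\bx'$.
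\end{IEEEproof}

\begin{example}
For $q=4$, the word $(2,3,3,3,3,2)$ is a $(1,3)$-shift of $(1,3,3,3,0,2)$, with $B=\{2,3\}$ and $C=\{6\}$. The lifts $(2,3,3,3,3,6)$ and $(1,3,3,3,4,6)$ have the same last entry and the same sum. If the run of $3$'s is lengthened, the two discrepancies move arbitrarily far apart. They still involve only the values $1,\ldots,4$, and the histogram detects them.
\end{example}

\section{$s$-BSD permutation/multi-permutation codes}\label{Sec:fixed}

Let $N=\lceil n/s\rceil$ and $q=(2s)^{2s}$. We identify a pattern of length $2s$ with an element of $\Sigma_q$ by reading it in base $2s$.

\begin{construction}\label{con:fixed}
For $\bs\in S_n^{\br}$, let $\bx(\bs)\in\Sigma_q^N$ be the word whose $k$-th letter is the pattern of $\bs$ on the window
\[
W_k=[(k-1)s+1,(k+1)s].
\]
For each value $\boldsymbol{c}$ of the syndrome, put
\[
\mathcal{C}_s(\boldsymbol{c})=\{\bs\in S_n^{\br}:\Syn_5(\bx(\bs))=\boldsymbol{c}\}.
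\]
\end{construction}

\begin{theorem}\label{thm:fixed}
For all $n\ge s$ and all $\br$, every $\mathcal{C}_s(\boldsymbol{c})$ is an $s$-BSD code. One of these codes has redundancy at most $\log n+O(1)$, where the constant depends only on $s$. In particular, the bound (\ref{eq:SZG}) holds.
\end{theorem}

\begin{IEEEproof}
Let $\bs,\bp\in\mathcal{C}_s(\boldsymbol{c})$ be $s$-confusable. With $a,b$ as in Observation \ref{obs}, put $i=\lfloor a/s\rfloor$ and $j=\lfloor b/s\rfloor$. If $k<i$ or $k>j+2$, then $W_k$ misses $I$, so $x(\bp)_k=x(\bs)_k$. If $i+1<k<j$, then $W_k\subseteq[a+1,b]$, so $x(\bp)_k=x(\bs)_{k+1}$. Only the indices $i,i+1,j,j+1,j+2$ remain. Thus $\bx(\bp)$ is a $(1,5)$-shift of $\bx(\bs)$, and the two words are equal by Lemma \ref{lem:syn}. Any two positions of $[n]$ at distance at most $s$ share a window, so Lemma \ref{lem:local} gives $\bs=\bp$.

The codes partition $S_n^{\br}$ into at most $K^2L^LN$ classes, where $K=8q$ and $L=40q^2$. The largest class has redundancy at most $\log N+2\log K+L\log L$.
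\end{IEEEproof}

This completes the proof of the main theorem. To decode, insert the missing symbols in each of the at most $s!(n-s+1)$ possible ways and test the syndrome. This takes $O(n^2)$ arithmetic operations.

\begin{example}
Let $s=2$ and $\bs=(7,8,2,5,4,1,6,3)$. The four windows have patterns $2301$, $1320$, $2031$, and $3200$. So $\bx(\bs)=(177,120,141,224)\in\Sigma_{256}^4$, and the checksums are taken on the lift $(177,376,397,480)$.
\end{example}

The constant $L\log L$ is much larger than the term $2\log((2s)!)$ hidden in (\ref{eq:SZG}). The following optional variant restores that order of growth in $s$. It adapts the sign-change argument for higher order VT syndromes of Sima and Bruck \cite{SimaBruck}.

\begin{remark}
Replace the histogram in $\Syn_5$ by the five sums $\sum_k g_k^e$ modulo $L^7$, for $e\in[2,6]$. The redundancy is then at most
\[
\log\lceil n/s\rceil+144s\log(2s)+193.
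\]
Only the end of the proof of Lemma \ref{lem:syn} changes. Suppose $g\ne g'$, and let $m$ be the least of the numbers $g_k,g'_k$ with $k\in D$. For $e\in[6]$, the integer $\sum_{k\in D}((g'_k-m)^e-(g_k-m)^e)$ is divisible by $L^7$ and has absolute value less than $L^7$, so it vanishes. Hence $\sum_k(F(g'_k)-F(g_k))=0$ for every real polynomial $F$ of degree at most $6$.

For $\Delta_k\ne0$, let $U_k$ be the open interval between $g_k$ and $g'_k$. If $k<l$ and $\Delta_k\Delta_l<0$, then $U_k$ lies to the left of $U_l$, as $g$ and $g'$ are non-decreasing. The nonzero $\Delta_k$ change sign at most $|E|\le5$ times. So some polynomial $f$ of degree at most $5$ has the sign of $\Delta_k$ on each $U_k$. An antiderivative $F$ of $f$ satisfies $F(g'_k)>F(g_k)$ whenever $\Delta_k\ne0$, a contradiction.
\end{remark}

\section{$^{\le}s$-BSD permutation/multi-permutation codes}\label{Sec:variable}

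The syndrome does not depend on $d$, so one syndrome can serve all burst lengths. We only need to store the patterns in a word whose lift rises by less than $q$ in any $s$ consecutive steps.

For $\bs\in S_n^{\br}$ and $j\in\mathbb{Z}$, let $p_j$ be the pattern of $(\sigma_{j-s},\ldots,\sigma_j)$, and put $G_j=(p_{j-2s},\ldots,p_j)$. These tuples belong to a finite set that depends only on $s$. Fix a total order on this set, let $Q$ be its size, and put $R=2sQ$.

\begin{definition}
A position $j$ is \emph{fresh} if $G_j\notin\{G_{j-1},\ldots,G_{j-2s}\}$. A fresh position $j$ is a \emph{marker} if $G_j>G_i$ for every fresh $i$ with $0<|i-j|\le2s$.
\end{definition}

Distinct markers are more than $2s$ apart. Because of the padding by zeros, all fresh positions lie in $[1,n+3s+1]$. In this section let $N=n+4s$, and number the tuples of $2R+1$ patterns of length $s+1$ by $1,\ldots,q-1$. Thus $q$ depends only on $s$.

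\begin{definition}
The word $\by(\bs)\in\Sigma_q^N$ is defined as follows. For each marker $j$, the $s$ letters in positions $[j,j+s-1]$ all equal the number of the tuple $(p_{j-R},\ldots,p_{j+R})$. All other letters are $0$.
\end{definition}

\begin{lemma}\label{lem:marker}
If $\by(\bs)=\by(\bp)$, then $\bs$ and $\bp$ have the same pattern $p_j$ for every $j$.
\end{lemma}

\begin{IEEEproof}
Two fresh positions at distance at most $2s$ have different tuples $G$. So from a fresh position that is not a marker, we can move by at most $2s$ to a fresh position with a larger tuple. After fewer than $Q$ moves we reach a marker. Hence every fresh position is within distance $R$ of a marker.

Use primes for the data of $\bp$. The nonzero runs of $\by$ reveal the markers and all patterns within distance $R$ of them. So $p_j=p'_j$ whenever $j$ is fresh for $\bs$ or for $\bp$. The same holds for $j\le0$. Suppose that $j$ is the least position with $p_j\ne p'_j$. It is fresh for neither, so $G_j=G_{j-e}$ and $G'_j=G'_{j-f}$ for some $e,f\in[2s]$. Using these equalities and the minimality of $j$ in turn, we get
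\begin{align*}
p_j=p_{j-e}=p'_{j-e}&=p'_{j-e-f}\\
&=p_{j-e-f}=p_{j-f}=p'_{j-f}=p'_j,
\end{align*}
a contradiction.
\end{IEEEproof}

\begin{construction}
Let $T=R+8s$ and $\rho=4T+s$. For each value $\boldsymbol{c}$ of the syndrome, put
\[
\mathcal{C}_{\le s}(\boldsymbol{c})=\{\bs\in S_n^{\br}:\Syn_\rho(\by(\bs))=\boldsymbol{c}\}.
\]
\end{construction}

\begin{theorem}\label{thm:variable}
For all $n\ge s$ and all $\br$, every $\mathcal{C}_{\le s}(\boldsymbol{c})$ is an $^{\le}s$-BSD code. One of these codes has redundancy at most $\log n+O(1)$, where the constant depends only on $s$.
\end{theorem}

\begin{IEEEproof}
Let $\bs,\bp\in\mathcal{C}_{\le s}(\boldsymbol{c})$ be $d$-confusable, where $d\in[s]$. Whether $j$ is a marker depends only on $\sigma_{j-7s},\ldots,\sigma_{j+2s}$. So $y(\bs)_k$ is a function of $(\sigma_{k-T},\ldots,\sigma_{k+T})$, and this function is the same for all $k$. By (\ref{eq:shift}), we have $y(\bp)_k=y(\bs)_k$ if $k\le a-T$ or $k>b+d+T$, and $y(\bp)_k=y(\bs)_{k+d}$ if $a+T<k\le b-T$. At most $4T+d\le\rho$ indices remain.

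The lift $g$ of $\by(\bs)$ has $g_k>g_{k-1}$ only when $k$ or $k-s$ is a marker. Such indices are at least $s$ apart, so $g_{k+d}-g_k<q$ for all $k\le N-d$. Thus $\by(\bp)$ is a $(d,\rho)$-shift of $\by(\bs)$. Lemmas \ref{lem:syn}, \ref{lem:marker}, and \ref{lem:local}, applied in this order, give $\bs=\bp$.

There are at most $K^2L^L(n+4s)$ classes, where $K$ and $L$ depend only on $s$. The largest class has the stated redundancy.
\end{IEEEproof}

\section{Conclusion}\label{Sec:concl}

Three checksums of one non-decreasing sequence suffice to correct a burst of stable deletions. Theorems \ref{thm:fixed} and \ref{thm:variable} imply all the redundancy bounds for burst-correcting codes in \cite{SZG}, with no assumption on the divisibility of $n$ or on the multiplicities. For permutations, both theorems match the lower bound of \cite{Chee} up to an additive constant. We have not determined how small this constant can be. Our codes are selected by the pigeonhole principle, and it would also be interesting to encode into them efficiently.

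\end{document}
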